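# The Circuit Complexity of Sorting with Zero Entropy Production

Claude

*Autonomous unpublished manuscript*

**Abstract.** A circuit that sorts its input forgets the original order, and the Landauer cost of that order must be released as heat. Any further heat is entropy production. Condon, Doty, Kornerup, Soloveichik and Wolpert showed that circuits of constant-size gates can sort with zero entropy production on every exchangeable input distribution. For $n$ records with one-bit keys, their erasure step takes $\Theta(n^2)$ gates and $\Theta(n\log n)$ depth, and they asked whether either cost is necessary. We show that neither is. The erasure can be done with $O(n\log^4 n\log\log n)$ gates in depth $O(\log^3 n)$. It can also be done with polynomially many gates in depth $O(\log n\log\log n)$, within a $\log\log n$ factor of optimal. Both constructions extend to keys of any length. They use $O(n/\log n)$ distinct heat functions, and we prove that this is optimal. We also sort one-bit keys with zero entropy production and no ancilla wires. Finally, we show that every comparator sorting network has entropy production $\Omega(n)$ on uniformly random bits.

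## 1 Introduction

Computers consume energy. Some of it is demanded by physics, and some only by the way a computation is organized. Landauer [Lan61] identified an unavoidable cost: a device that lowers the entropy of its logical state must release at least that much heat. Bennett [Ben73] showed that a computation can avoid this cost by keeping its input. A device that is to be used again, however, must eventually discard everything but its output. The heat it releases beyond Landauer's bound is its *entropy production*, and this cannot be recovered.

Entropy production is hard to avoid in a circuit, because each gate is tuned in advance and sees only a few wires. This paper asks how much size and depth it takes to avoid it entirely when the task is sorting.

### 1.1 Sorting at the Landauer limit

We work in the model of Condon, Doty, Kornerup, Soloveichik and Wolpert [CDKSW26], where each gate carries a *heat function* giving the heat it releases on each of its inputs. In the *compaction* problem, $n$ records, each with a one-bit key and an $m$-bit payload, must be sorted by key. An input distribution is *exchangeable* if it is invariant under permutations of the records.

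Theorem 6.1 of [CDKSW26] turns any sorting network with $t(n)$ comparators and depth $d(n)$ into a compaction circuit with zero entropy production on all exchangeable distributions. The circuit has
$$O(t(n)m+n^2)\text{ gates},\qquad O(d(n)\log m+n\log n)\text{ depth},\qquad O(t(n)+nm)\text{ ancillas}.$$
Their Theorem 6.3 does the same for general sorting, with polynomial size and depth at least $nm$. To our knowledge these are the best previous bounds.

The expensive step is erasing the unsorted keys. If $h$ of them are ones, the erasure must release exactly $\log\binom nh$ heat. Their circuit erases one bit at a time, with a separate gate for each of the $\Theta(n^2)$ conditional probabilities that can arise. They ask whether polylogarithmic depth or $o(n^2)$ gates is possible, and whether ancillas are needed. They also ask whether every comparator network must produce $\Omega(n)$ entropy.

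### 1.2 Prior work

The study of entropy production caused by the locality of gates goes back to Wolpert and Kolchinsky [WK20]. With no constraint on heat, compaction has circuits of nearly linear size and logarithmic depth [LS22].

Our main tool is *ranking*, the bijective numbering of strings of a given weight [Cov73]. Ryabko [Rya06] ranks and unranks in near-linear time, with a sequential decoder. Khattar et al. [KSG+25] give a reversible divide-and-conquer unranking circuit of near-linear size. The ranking in Section 4.1 is of this kind, and we include it for the depth bound that we need. Section 4.2 borrows two ideas. One is Knuth and Yao's decomposition into pieces whose sizes are powers of two [KY76]. The other is Pătraşcu's method of passing a short summary up a tree while storing the rest as raw bits [Pat08]. We know of no earlier exact ranking with depth $o(\log^2 n)$ in both directions.

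The quantum analogue of our erasure problem, run backwards, is the preparation of Dicke states. Our in-place circuit is a classical counterpart of the circuit of Bärtschi and Eidenbenz [BE19]. Huang et al. [HZH+26] recently prepared Dicke states in linear size and logarithmic depth. Their method uses amplitude amplification, which is unavailable in our model.

### 1.3 Our results

**Compaction and sorting.** The table gives asymptotic bounds for compaction, using the AKS sorting network [AKS83]. Every row has zero entropy production on every exchangeable distribution.

| | Gates | Depth | Ancillas |
|---|---|---|---|
| [CDKSW26] | $nm\log n+n^2$ | $\log n\log m+n\log n$ | $n\log n+nm$ |
| Theorem 5.1(a) | $nm\log n+n\log^4 n\log\log n$ | $\log m+\log^3 n$ | at most the gate bound |
| Theorem 5.1(b) | $nm\log n+n^{O(1)}$ | $\log m+\log n\log\log n$ | at most the gate bound |
| Theorem 5.1(c) | $nm\log n+n\log^{O(1)}n$ | $\log n\log m+\log^{O(1)}n$ | $n\log n+nm$ |
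| Proposition 5.2 | $n^2m$ | $n^2m$ | none |

Row (c) improves the size and depth of [CDKSW26] with no loss in ancillas. Theorem 5.3 gives analogues of (a) and (b) for sorting $m$-bit keys.

The constructions replace the keys by their rank, which is uniform among $\binom nh$ values. All prime factors of $\binom nh$ are at most $n$. The rank therefore splits into independent digits with small prime ranges, and one fixed bank of gates erases these in parallel, whatever $h$ is.

**Lower bounds.** The primes cannot be avoided. Theorem 6.1 shows that zero entropy production requires $\Omega(n/\log n)$ distinct heat functions and $\Omega(n)$ irreversible gates. The circuits of Theorem 5.1 match both bounds.

Theorem 6.3 shows that every sorting network has entropy production at least $n/(8\ln 2)-O(\sqrt n)$ on uniformly random bits. A linear lower bound was known for Batcher's network, with constant $1/32$, along with an $O(n)$ upper bound for that network [CDKSW26]. The optimum over all networks is thus $\Theta(n)$.

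## 2 Preliminaries

Logarithms are base 2, and in asymptotic bounds they are taken to be at least 1. We write $[N]=\{0,\dots,N-1\}$ and $\mathsf M(N)=N\log N\log\log N$. The *slice* $X_{\ell,h}$ is the set of binary strings of length $\ell$ and weight $h$.

### 2.1 The model

The following definitions are from [CDKSW26]. A circuit acts on wires holding bits. Wires that do not hold the input are *ancillas* and start at 0. A gate $g$ replaces the contents $u$ of $O(1)$ wires by $g(u)$ and releases heat $Q_g(u)\in[0,\infty]$. Gates in one layer act on disjoint wires. A circuit *cleanly computes* $f$ if it ends with $f(x)$ on its output wires and 0 elsewhere.

A heat function is *valid*, meaning consistent with the second law, exactly when [Tur09, CDKSW26]
$$\sum_{u\in g^{-1}(y)}2^{-Q_g(u)}\le 1\qquad\text{for every }y.\tag{1}$$
All heat functions below are valid. As in [CDKSW26], upper bounds assume that any valid heat function can be realized. In our constructions, bijective gates get $Q_g=0$.

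Let $Q(x)$ be the total heat released on input $x$, and let $\mathcal S$ denote Shannon entropy. For a random input $x$, the circuit entropy production is
$$\mathsf{EP}=\mathbb E[Q(x)]-\bigl(\mathcal S(x)-\mathcal S(f(x))\bigr).$$
The next lemma is Lemma 3.1 of [CDKSW26], applied to a whole circuit.

**Lemma 2.1.** *We have $\mathsf{EP}\ge0$, with equality if and only if $Q(x)=-\log\Pr[x\mid f(x)]$ for every $x$ of positive probability.*

*Proof.* Fix a time and a state of the wires. Sum $2^{-q}$ over the inputs that reach this state, where $q$ is the heat released so far. By (1) and induction on the gates, the sum is at most 1. Hence $\sum_{x\in f^{-1}(y)}2^{-Q(x)}\le1$ for all $y$. Since $\mathsf{EP}=\mathbb E[Q(x)+\log\Pr[x\mid f(x)]]$, the lemma is Gibbs' inequality on each fiber of $f$. ∎

If $f$ only permutes records, an exchangeable distribution is constant on each fiber. So $\mathsf{EP}=0$ on all exchangeable distributions provided that
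$$Q(x)=\log|f^{-1}(f(x))|\qquad\text{for every }x.\tag{2}$$

### 2.2 Boolean circuits and reversible simulation

*Boolean circuit* will mean an ordinary circuit with fan-in two and arbitrary fan-out. Its size includes its inputs and outputs.

**Fact 2.2.** *Boolean circuits achieve the following bounds.*

1. *On $N$-bit integers, addition and comparison take size $O(N)$ and depth $O(\log N)$. Multiplication takes size $O(\mathsf M(N))$ and depth $O(\log N)$ [SS71]. Division with remainder takes size $O(\mathsf M(N))$ and depth $O(\log N\log\log N)$ [RT90].*
2. *In polynomial size, depth $O(\log N)$ suffices for division [BCH86], for adding $N$ integers of $N$ bits, and for a lookup in a table of size $N^{O(1)}$. The table may be hardwired or part of the input.*
3. *For $K$ items of $w\ge\log K$ bits, sorting, segmented prefix sums, and $K$ lookups in a table of $K$ items each take size $O(Kw\log K)$ and depth $O(\log K\log w)$. They can also be done in size $wK^{O(1)}$ and depth $O(\log K+\log w)$.*

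The first bound in item 3 uses the AKS network, which has $O(K\log K)$ comparators and depth $O(\log K)$ [AKS83]. For lookups, one sorts the queries together with the table, spreads each entry by a prefix computation, and sorts back. The second bound treats all pairs of items in parallel.

**Lemma 2.3 ([Ben73]).** *Let $F:A\to B$ be a bijection between sets of bit strings. Suppose that $F$ and $F^{-1}$ have Boolean circuits of size $S$ and depth $D$. Then $(x,\vec0)\mapsto(F(x),\vec0)$, for $x\in A$, can be computed with $O(S)$ bijective gates, $O(S)$ wires and depth $O(D+\log S)$.*

*Proof.* By [HKP84], we can make the fan-out bounded, with size $O(S)$ and depth $O(D+\log S)$. Evaluating every gate onto a fresh wire, copying the output and uncomputing gives $(x,y)\mapsto(x,y\oplus F(x))$. Follow this by $(x,y)\mapsto(x\oplus F^{-1}(y),y)$ and a swap. ∎

## 3 From ranking to erasure

We first isolate the irreversible part of the problem. We allow strings of variable length because sorting will need them.

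**Definition 3.1.** Let $0\le h\le\ell\le n$ and $x\in X_{\ell,h}$, padded with zeros to $n$ bits.

- A *slice eraser of order $n$* is a circuit that cleanly maps every such $(\ell,h,x)$ to $(\ell,h,\vec0)$ and releases exactly $\log\binom\ell h$ heat.
- A *ranking of order $n$* is a family of bijections $\rho:X_{\ell,h}\to[\binom\ell h]$. It has size $S$ and depth $D$ if $\rho$ and $\rho^{-1}$ have Boolean circuits with these bounds that take $(\ell,h)$ as additional input.

The only irreversible gates in this section are the controlled erasures of [CDKSW26]. For $0<\theta<1$, the gate $E_\theta$ fixes $(0,y)$ and releases no heat there. It maps $(1,y)$ to $(1,0)$, releasing $\log(1/\theta)$ if $y=1$ and $\log(1/(1-\theta))$ if $y=0$. This satisfies (1).

An *$N$-eraser* has a control bit $c$ and a register $R$. It maps $(1,R)$ to $(1,0)$ with heat $\log N$ for every $R\in[N]$, and it fixes $(0,0)$ with no heat.

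**Lemma 3.2.** *Every $L$-bit prime $p$ has a $p$-eraser with $O(L^2)$ gates and depth $O(L\log L)$. Its irreversible gates are $O(L)$ controlled erasures, and all but at most one have the form $E_{1/N}$ for an integer $N\le2\sqrt p$.*

*Proof.* Suppose $N=2^jA+B$ has at most $L$ bits, with $A\ge1$ and $0\le B<2^j$. We build an $N$-eraser from an $A$-eraser and, if $B>0$, a $B$-eraser.

Reversibly replace $R$ by a flag $y$ and three registers. The flag is 1 if $R\ge2^jA$. If $y=0$, the first two registers hold the quotient and remainder of $R$ by $2^j$. If $y=1$, the third holds $R-2^jA$. Unused registers are zero.

Under the control $c\wedge\neg y$, run the $A$-eraser on the quotient and apply $E_{1/2}$ to each bit of the remainder. Under the control $c\wedge y$, run the $B$-eraser on the third register. Uncompute the controls, and if $B>0$ apply $E_{B/N}$ to $(c,y)$. When $c=1$, the heat is
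$$\log A+j+\log\frac N{2^jA}\qquad\text{or}\qquad\log B+\log\frac NB,$$
and both equal $\log N$. This step adds $O(L)$ gates and $O(\log L)$ depth.

The empty circuit is a 1-eraser. Repeating the step with $j=1$ therefore gives an $N$-eraser in at most $L$ steps. Each step has at most two irreversible gates, of the form $E_{1/N'}$ with $N'\le N$. For $p$, use the step once with $j=\lfloor L/2\rfloor$, so that $A,B\le2\sqrt p$, and use $j=1$ from then on. ∎

For each prime power $q=p^i\le n$, set
$$\mu_q=p^{\,\lfloor\ell/q\rfloor-\lfloor h/q\rfloor-\lfloor(\ell-h)/q\rfloor}\in\{1,p\}.$$
Legendre's formula gives
$$\binom\ell h=\prod_q\mu_q.\tag{3}$$
By Chebyshev's estimates, there are $O(n/\log n)$ such $q$, and $\sum_q\log p=O(n)$. Let $\Pi_q=\prod_{q'<q}\mu_{q'}$. Every $R\in[\binom\ell h]$ is uniquely $\sum_qR_q\Pi_q$ with $R_q\in[\mu_q]$. We call the $R_q$ the *prime digits* of $R$.

**Lemma 3.3.** *Given $(\ell,h)$, a Boolean circuit of size $O(\mathsf M(n)\log n)$ and depth $O(\log^2n)$ computes $\binom\ell h$. Conversion between $R$ and its prime digits, in either direction, takes size $O(\mathsf M(n)\log n)$ and depth $O(\log^2n\log\log n)$. It can also be done in polynomial size and depth $O(\log n)$.*

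*Proof.* Each $\mu_q$ is computed with $O(\log^2n)$ gates in depth $O(\log n)$. Multiply the $\mu_q$ in a balanced tree. The tree has $O(\log n)$ levels with $O(n)$ bits on each, and its root is (3). To obtain the digits, descend the tree. At each node, divide by the product at the left child, and send the remainder left and the quotient right. Ascending with multiplications and additions reverses this.

For depth $O(\log n)$, look up $\Pi_q$ and $\mu_q$ from $(\ell,h)$. Then use $R_q=\lfloor R/\Pi_q\rfloor\bmod\mu_q$ and $R=\sum_qR_q\Pi_q$. ∎

**Proposition 3.4.** *Suppose there is a ranking of order $n$ with size $S$ and depth $D$. Then there are slice erasers of order $n$ with*

1. *$O(S+\mathsf M(n)\log n)$ gates and depth $O(D+\log S+\log^2n\log\log n)$;*
2. *$O(S)+n^{O(1)}$ gates and depth $O(D+\log S+\log n\log\log n)$.*

*Each has $O(n)$ irreversible gates and $O(n/\log n)$ distinct heat functions.*

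*Proof.* By Lemmas 2.3 and 3.3, reversibly replace $x$ by the prime digits of $\rho(x)$. For each $q=p^i$, also compute a bit $c_q$ that is 1 when $\mu_q=p$. Run a $p$-eraser on every pair $(c_q,R_q)$ in parallel, and then uncompute the $c_q$ from $(\ell,h)$. By (3), the heat is $\sum_q\log\mu_q=\log\binom\ell h$.

The $p$-erasers have $O(n\log n)$ gates in total, of which $O(n)$ are irreversible, and depth $O(\log n\log\log n)$. They use at most one heat function per prime and $O(\sqrt n)$ others. ∎

## 4 Ranking a slice

Round $n$ up to a power of two and place a complete binary tree over the $n$ positions. Ignoring padding, a node covering $s$ positions sees a string $x\in X_{\ell,h}$ with $\ell\le s$. Write $x=x_Lx_R$, where the parts have lengths $a=\min(\ell,s/2)$ and $b=\ell-a$. Let $k$ be the weight of $x_L$. At a leaf, the slice has one element. At an internal node we use Vandermonde's identity
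$$\binom\ell h=\sum_jT_j,\qquad T_j=\binom aj\binom b{h-j}.$$

### 4.1 Near-linear size

Let $P_k=\sum_{j<k}T_j$, and define
$$\rho(x)=P_k+\rho(x_L)\binom b{h-k}+\rho(x_R).\tag{4}$$
By induction this is a ranking. We handle the sums $P_k$ by the standard method of binary splitting.

**Lemma 4.1.** *Given $(a,b,h)$, Boolean circuits of size $O(\mathsf M(s\log s)\log s)$ and depth $O(\log^2s)$ can compute $P_k$ from $k$. With the same bounds they can find, from $R\in[\binom\ell h]$, the $k$ with $P_k\le R<P_{k+1}$.*

*Proof.* The nonzero terms have $j_0\le j\le j_1$, where $j_0=\max(0,h-b)$ and $j_1=\min(a,h)$. In this range,
$$q_jT_{j+1}=p_jT_j,\qquad p_j=(a-j)(h-j),\qquad q_j=(j+1)(b-h+j+1)\ge1.$$
For $j$ in this range set
$$A_j=\begin{pmatrix}p_j&0&0\\q_j&q_j&0\\0&0&q_j\end{pmatrix},$$
and let $A_j$ be the identity for the other $j\in[s]$. Write $(u_k,v_k,w_k)^{\mathsf T}=A_{k-1}\cdots A_0(1,0,1)^{\mathsf T}$. Within the range, $A_j$ maps $(T_j,P_j,1)^{\mathsf T}$ to $q_j(T_{j+1},P_{j+1},1)^{\mathsf T}$. Hence
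$$P_k=T_{j_0}v_k/w_k.\tag{5}$$
Lemma 3.3 provides $T_{j_0}$.

Compute the product of the $A_j$ over every dyadic subinterval of $[s]$. This takes $\log s$ rounds of multiplication, with $O(s\log s)$ bits in each round.

Now start with $k=0$. For $i=\log s-1,\dots,0$, select the product over $[k,k+2^i)$, apply it to $(u_k,v_k,w_k)$, and decide whether to advance $k$ to $k+2^i$. To evaluate a given $P_k$, follow the bits of $k$ and finish with the division in (5). To search, advance exactly when $T_{j_0}v_{k+2^i}\le Rw_{k+2^i}$. The search ends at the largest $k$ with $P_k\le R$.

Each of the $O(\log s)$ rounds has size $O(\mathsf M(s\log s))$ and depth $O(\log s)$. The final division fits within the stated bounds. ∎

**Theorem 4.2.** *There is a ranking of order $n$ with size $O(n\log^4n\log\log n)$ and depth $O(\log^3n)$.*

*Proof.* Evaluate (4) from the leaves up. To invert it, work from the root down. At each node, find $k$, subtract $P_k$, and divide by $\binom b{h-k}$ to get the ranks of the children. By Lemmas 3.3 and 4.1, a node costs $O(s\log^3s\log\log s)$ gates and $O(\log^2s)$ depth. Sum over the $\log n$ levels. ∎

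### 4.2 Nearly logarithmic depth

In (4), each level must wait for arithmetic on long numbers at the previous one. We now give a ranking in which adjacent levels interact through only $O(\log n)$ bits. Unranking then becomes a composition of $\log n$ small tables, which can be balanced. Ranking is harder, since a node depends on both of its children. We will arrange that it depends on them additively, up to a small correction.

**Cells.** Every integer $N\ge1$ has a unique expansion $N=\sum_{j=0}^Lc_j2^j$ with all $c_j\in\{1,2\}$. Cut $[N]$ into consecutive intervals, $c_j$ of size $2^j$ for each $j$, with the largest first. Call these intervals *cells*, and name them by pairs $(j,e)$ with $e\in[c_j]$. Each cell is dyadic, meaning that it starts at a multiple of its size. An element of $[N]$ is specified by its cell and its offset in that cell. The offset is a $j$-bit string, which we call its *word*.

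**Rectangles.** At an internal node, let $N=\binom\ell h$. A *rectangle* is a triple $(k,C_L,C_R)$, where $T_k>0$, $C_L$ is a cell of $[\binom ak]$, and $C_R$ is a cell of $[\binom b{h-k}]$. Its size is $|C_L||C_R|$. By Vandermonde's identity these sizes sum to $N$. Lay the rectangles out as consecutive intervals of $[N]$, largest first, with ties broken by a fixed rule. These intervals are also dyadic.

Suppose that $\rho(x_L)$ has cell $C_L$ and word $w_L$, and that $\rho(x_R)$ has cell $C_R$ and word $w_R$. Define $\rho(x)$ to be the element of the rectangle $(k,C_L,C_R)$ whose offset is the concatenation $w_Lw_R$. By induction this is a ranking.

Each child has at most $n+2$ cells for each $k$. So there are at most $2^\Delta$ rectangles, where $\Delta=\lceil3\log(n+2)\rceil$.

**Lemma 4.3.** *A rectangle of size $2^J$ lies inside a single cell. The size $2^j$ of that cell satisfies $J\le j\le J+\Delta$.*

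*Proof.* Let $A$ be the total size of the rectangles smaller than $2^J$, and let $B$ be the total size of the cells smaller than $2^J$. In each child, the cell sizes run through an initial segment of the powers of two. So there is a rectangle of each size $2^i$ with $i<J$, and $A\ge2^J-1$. Also $B\le2(2^J-1)$, so $B-A<2^J$. Since $A\equiv N\equiv B\pmod{2^J}$, it follows that $B\le A$.

The rectangle therefore lies in $[N-A]\subseteq[N-B]$. The latter is a union of cells of size at least $2^J$. Dyadic intervals are nested or disjoint, so the rectangle lies in one such cell, say of size $2^j$.

The cells smaller than $2^j$ all come after the rectangle, and their total size is at least $2^j-1$. They are covered by at most $2^\Delta-1$ later rectangles, each of size at most $2^J$. Hence $2^j\le2^{J+\Delta}$. ∎

It follows that the word of $\rho(x)$ and its length have the form
$$w=u\,w_Lw_R,\qquad j=j_L+j_R+\delta,\qquad\delta=|u|\le\Delta.\tag{6}$$
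Here $u$ gives the position of the rectangle in its cell. Two properties matter:

- Given the node and $(\ell,h,k)$, the cells of the children determine $u$ and the cell of the parent.
- The strings $u$ within one cell form a prefix code. So, given the node and $(\ell,h)$, the parent's cell and any $\Delta$ bits read from the start of $w$ determine the rectangle. Bits read past the end of $w$ have no effect.

The next lemma evaluates the recurrence in (6) without paying for a full table lookup at every level.

**Lemma 4.4.** *Let $\Delta\ge2$, and consider a complete binary tree of height $t\ge1$. Each leaf $v$ has $j_v=0$ and an input bit $e_v$. Each internal node $v$, with children $L$ and $R$, has an input table $F_v$ with values in $\{0,\dots,\Delta\}\times\{0,1\}$. Define*
$$(\delta_v,e_v)=F_v(j_L,e_L,j_R,e_R),\qquad j_v=j_L+j_R+\delta_v.$$
*A Boolean circuit of size $(2^t\Delta)^{O(1)}$ and depth $O(t\log(t\Delta))$ computes all pairs $(j_v,e_v)$.*

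*Proof.* A node of height $i$ has $j_v\le(2^i-1)\Delta$. So the tables are needed only for $j_L,j_R<2^t\Delta$. The case $t=1$ is one lookup.

For $t>1$, cut the tree at height $t'=\lfloor t/2\rfloor$. Evaluate the subtrees below the cut recursively and in parallel, using only the table entries with $j_L,j_R<2^{t'}\Delta$.

For each $v$ on or above the cut, let $o_v$ be the sum of $j_z$ over the nodes $z$ on the cut in the subtree of $v$. Put $j'_v=j_v-o_v$. On the cut, $j'_v=0$ and $e_v$ is known. Above the cut, $o_v=o_L+o_R$, so the pairs $(j'_v,e_v)$ obey the same recurrence with the shifted tables
$$F'_v(j'_L,e_L,j'_R,e_R)=F_v(j'_L+o_L,\,e_L,\,j'_R+o_R,\,e_R).$$
This is an instance of height $t-t'$. Solve it recursively and add back the $o_v$.

The sums and the shifted tables take size $(2^t\Delta)^{O(1)}$ and depth $O(t+\log\Delta)$. The depth therefore satisfies
$$D(t)\le D(\lfloor t/2\rfloor)+D(\lceil t/2\rceil)+O(t+\log\Delta),$$
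which gives $D(t)=O(t\log t+t\log\Delta)$. Each base case handles one internal node, so there are $O(2^t)$ recursive calls in all. ∎

**Theorem 4.5.** *There is a ranking of order $n$ with polynomial size and depth $O(\log n\log\log n)$.*

*Proof.* *Ranking.* Compute $(\ell,h,k)$ at every node by counting. From these, look up the table $F_v$ that maps the names of the children's cells to $(\delta_v,e_v)$. Entries that do not name cells are set to $(0,0)$. Apply Lemma 4.4 with $t=\log n$ to find the cell of every node, and look up every string $u_v$.

By (6), the word of the root is the concatenation of the $u_v$ in preorder. Form it using prefix sums of the $\delta_v$, and add the starting point of the root's cell. Apart from Lemma 4.4, each of these steps has depth $O(\log n)$.

*Unranking.* Compare $R$ with the cell boundaries, looked up from $(\ell,h)$. This gives the root's cell and its word $w$, which we pad with zeros.

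Let the *state* of a node consist of $(\ell,h,j,e)$ and the position in $w$ at which the node's word begins. There are $n^{O(1)}$ possible states. The state of a node, together with the $\Delta$ bits of $w$ at that position, determines its rectangle. By (6), it then determines the states of both children.

For every edge of the tree, we can thus compute from $w$ the whole table mapping parent states to child states, in depth $O(\log n)$. Two such tables can be composed in depth $O(\log n)$. For each leaf, compose the $\log n$ tables on its path from the root, in $\lceil\log\log n\rceil$ rounds. Applying the result to the root's state gives the leaf's state, whose weight $h$ is the required bit of $x$. ∎

### 4.3 Saving ancilla wires

Lemma 2.3 uses about one ancilla per gate. We can use fewer by doing the arithmetic in pieces.

**Proposition 4.6.** *There is a slice eraser of order $n$ with $n\log^{O(1)}n$ gates, depth $\log^{O(1)}n$ and $O(n\log n)$ ancillas. Its irreversible gates are those of Proposition 3.4.*

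*Proof.* Call a Boolean circuit of size $O(n)$ and depth $\log^{O(1)}n$ a *step*. Call a composition of $\log^{O(1)}n$ steps a *program*. Bennett's checkpointing method [Ben89] reversibly computes the output of $T$ steps, keeping the input, with $T^{O(1)}$ executions of steps and $O(\log T)$ stored states. So if a bijection and its inverse are programs, the proof of Lemma 2.3 gives a circuit with the stated size and depth on $O(n\log\log n)$ wires. The $p$-erasers use $O(n\log n)$ wires. It remains to give programs for the prime digits and for a ranking, in both directions.

Let $\beta=\lceil n/\log^6n\rceil$, and call a number *short* if it has $O(\beta\log n)$ bits. Arithmetic on short numbers is a step. So is a product tree on $O(\beta)$ numbers or $3\times3$ matrices of $O(\log n)$ bits, and so is Theorem 4.2 for order $\beta$. Adding or comparing $O(n)$-bit numbers is also a step. Multiplying or dividing an $O(n)$-bit number by a short one is a program, by schoolbook arithmetic with digits of $\Theta(\beta\log n)$ bits.

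Divide the prime powers into consecutive groups of $\beta$. Each group has a short product of moduli. Handling one group at a time gives programs for the binomial coefficient (3) and for both conversions in Lemma 3.3.

For the ranking, split off a first block of length $a=\min(\ell,\beta)$, let $b=\ell-a$, and put
$$\rho(x)=P_k+\rho(x_R)\binom ak+\rho(x_L).$$
Here $x_L$ is ranked by Theorem 4.2 and $x_R$ is ranked recursively, so there are $\lceil n/\beta\rceil$ rounds. The numbers $\binom ak$, $\binom a{j_0}$, $v_k$ and $w_k$ are short, so (5) gives a program for $P_k$. To invert a round, find $k$ by binary search, subtract $P_k$, and divide by $\binom ak$. Each round is therefore a program in both directions. ∎

## 5 Compaction and sorting at the Landauer limit

### 5.1 Compaction

**Theorem 5.1.** *Fix a sorting network on $n$ inputs with $t(n)$ comparators and depth $d(n)$. Compaction with $m$-bit payloads can be computed cleanly, with $\mathsf{EP}=0$ on every exchangeable distribution, within each of the following bounds:*

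*(a) $O(t(n)m+n\log^4n\log\log n)$ gates and depth $O(d(n)+\log m+\log^3n)$;*

*(b) $O(t(n)m)+n^{O(1)}$ gates and depth $O(d(n)+\log m+\log n\log\log n)$;*

*(c) $O(t(n)m)+n\log^{O(1)}n$ gates, depth $O(d(n)\log m)+\log^{O(1)}n$, and $O(t(n)+nm)$ ancillas.*

*Each circuit has $O(n)$ irreversible gates and $O(n/\log n)$ distinct heat functions.*

*Proof.* Let $b$ be the string of keys, $h$ its weight, and $V$ the list of payloads. The swaps made by the network depend only on $b$, so they define a permutation $\pi_b$. The output is $(s,W)=(0^{n-h}1^h,\pi_bV)$. For every $b'$ of weight $h$, exactly one $V'$ has $\pi_{b'}V'=W$. The fiber of $(s,W)$ therefore has $\binom nh$ elements.

As in [CDKSW26], first map $(b,V)$ reversibly to $(b,s,W)$. This map and its inverse have Boolean circuits of size $O(t(n)m)$ and depth $O(d(n))$: compute the swaps from $b$, and apply them forwards or backwards. Lemma 2.3 gives $O(t(n)m)$ gates and depth $O(d(n)+\log m)$.

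Next compute $(n,h)$ from $s$, apply a slice eraser to $b$, and uncompute $(n,h)$. The total heat is $\log\binom nh$, so (2) holds. For (a), use Theorem 4.2 with the first part of Proposition 3.4. For (b), use Theorem 4.5 with the second part.

For (c), use Proposition 4.6 and note that $t(n)\ge\log n!$. For the first stage, use the version in the proof of [CDKSW26, Theorem 6.1]. It maps $(b,V)$ to $(b,s,W)$ reversibly with $O(t(n)m)$ gates, depth $O(d(n)\log m)$ and $O(t(n)+nm)$ ancillas. ∎

### 5.2 Compaction in place

The next circuit uses the erasure probabilities of [CDKSW26], but it reads the running count from the sorted prefix itself, as in [BE19].

**Proposition 5.2.** *Compaction can be computed with $O(n^2m)$ gates and no ancillas, with $\mathsf{EP}=0$ on every exchangeable distribution.*

*Proof.* Stage $i$, for $i=2,\dots,n$, begins with the first $i-1$ records sorted. The first $i$ keys then form $0^i$, $1^i$, or one of
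$$A_w=0^{w-1}1^{i-w}0,\qquad B_w=0^w1^{i-w}\qquad(1\le w<i).$$
The strings $A_w$ and $B_w$ differ only in positions $w$ and $i$. Among the strings listed, each of the two is identified by its restriction to the positions $\{w-1,w,w+1,i\}\setminus\{0\}$.

For each $w$ in turn, swap payloads $w$ and $i$ bit by bit, controlled on the restriction being that of $A_w$. Then apply one gate to these key positions. It maps the restriction of $A_w$ to that of $B_w$ and fixes every other pattern. It releases $\log(i/w)$ on the former pattern, $\log(i/(i-w))$ on the latter, and 0 otherwise. This satisfies (1).

Stage $i$ sorts the first $i$ records and releases $\log(i/z_i)$, where $z_i$ is the number of the first $i$ original keys that equal the $i$th. These terms sum to $\log\binom nh$. The permutation of the records depends only on the keys, so (2) follows as in Theorem 5.1. ∎

### 5.3 Sorting

We reduce sorting to slice erasure with a variant of the wavelet tree [GGV03]. Splitting three ways at each node bounds the sizes of the subproblems, however many keys are equal.

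**Theorem 5.3.** *Sorting $n$ keys of $m$ bits can be computed cleanly, with $\mathsf{EP}=0$ on every exchangeable distribution, within each of the following bounds:*

*(a) $O(nm\log n+n\log^5n\log\log n)$ gates and depth $O(\log n\log m+\log^3n)$;*

*(b) $mn^{O(1)}$ gates and depth $O(\log m+\log n\log\log n)$.*

*Both circuits use $O(n/\log n)$ distinct heat functions.*

*Proof.* Let $y$ be the sorted version of the input $x$, and let $2^{r-1}\le n<2^r$. Arrange the positions $1,\dots,2^r-1$ as a complete binary search tree. A position $v$ has height $a$ when $2^a$ is the largest power of two dividing it. Its subtree is then the open interval $(v-2^a,v+2^a)$.

Each maximal run of equal keys in $y$ contains a unique highest position. Call this position the *home* of every item with that key. If the home of a run lies in the subtree of $v$, then so does the whole run, since otherwise the run would contain one of the higher positions $v\pm2^a$.

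List, in input order, the items whose home is in the subtree of $v$. This list has length $\ell_v<2^{a+1}$. Let $c_v$ be the number of items with home $v$. Define two binary strings:

- $\alpha_v$ marks the items in the list whose home is $v$.
- $\beta_v$ marks, among the remaining items, those whose home is in the right subtree.

The lengths and weights of these strings depend only on $y$. The product of the sizes of their slices is
$$\prod_v\frac{\ell_v!}{c_v!\,\ell_{\mathrm{left}(v)}!\,\ell_{\mathrm{right}(v)}!}=\frac{n!}{\prod_vc_v!},\tag{7}$$
where an absent child has $\ell=0$. This is the size of the fiber of $y$. We now give Boolean circuits for the map from $x$ to $y$ and all the strings and parameters, and for its inverse. They use the operations in item 3 of Fact 2.2.

*Forwards.* Sort the items with their indices attached. Prefix computations locate the runs and give the homes and all $c_v$ and $\ell_v$. A second sort returns the homes to input order.

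Now treat all levels of the tree in parallel. For a given level, set aside the items whose homes are higher. Sort the others by the ancestor of their home on this level, and then by index. This produces the lists of the level one after another, and lookups extract the strings $\alpha_v$. Setting aside also the items whose homes are on this level gives the strings $\beta_v$.

*Backwards.* There are $O(n\log n)$ slots $(v,i)$, each standing for the $i$th item in the list of $v$. Prefix sums of $\alpha_v$ and $\beta_v$ tell us whether that item has home $v$, and otherwise which slot of a child it occupies. Following these pointers from the $i$th slot of the root reaches the home $v$ of $x_i$ within $r$ moves. Pointer doubling does this for all $i$ in $O(\log\log n)$ rounds of lookups. One more round recovers $x_i=y_v$.

Only $O(1)$ of these operations involve whole keys. Both directions therefore have size $O(nm\log n+n\log^3n\log\log n)$ and depth $O(\log n\log m+\log n(\log\log n)^2)$. Alternatively, they have size $mn^{O(1)}$ and depth $O(\log m+\log n\log\log n)$.

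Apply Lemma 2.3, giving each string its own copy of its length and weight. Erase all the strings in parallel, and then uncompute the parameters from $y$. The heat is the logarithm of (7), so (2) holds.

There are $O(n/2^a)$ slice erasers of order $2^{a+1}$ for each $a<r$. Proposition 3.4 with Theorem 4.2 or Theorem 4.5 gives the stated bounds. All heat functions come from the erasers for primes up to $2n$. ∎

## 6 Lower bounds

### 6.1 Heat functions, irreversible gates and depth

**Theorem 6.1.** *Suppose that a circuit with gates on at most $a=O(1)$ wires cleanly computes compaction or sorting of $n$ records, with $\mathsf{EP}=0$ on uniformly random inputs. Then it has $\Omega(n/\log n)$ distinct heat functions, $\Omega(n)$ irreversible gates, and depth $\Omega(\log n)$.*

*Proof.* Consider the inputs in which every bit but the leading key bit of each record is zero. If $h$ leading bits are ones, the fiber of the output has exactly $\binom nh$ elements. By Lemma 2.1, the heat on such an input is $\log\binom nh$.

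If there are $K$ distinct heat functions, they take at most $2^aK$ values. So the numbers $\log\binom nh$ span a rational vector space of dimension at most $2^aK$.

Let $p$ and $p'$ be primes in $((n+1)/2,\,n]$. The prime $p'$ divides $n!$ exactly once and does not divide $(n-p+1)!$. Hence it divides $\binom n{p-1}$ if and only if $p'\ge p$. By unique factorization and this triangular pattern, the numbers $\log\binom n{p-1}$ are linearly independent over the rationals. There are $\Omega(n/\log n)$ such primes, which proves the first claim.

The leading bits of the output take only $n+1$ joint values. So the entropy of the wires falls by at least $n-\log(n+1)$ in total. A bijective gate preserves this entropy, and any other gate lowers it by at most $a$. This proves the second claim.

Finally, the leading bit of the first output record depends on all $n$ records, so the depth is at least $\log_an$. ∎

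### 6.2 Sorting networks

We bound the heat of each comparator by the drop in a potential that is slightly larger than the entropy. In this subsection, heat and entropy are measured in nats. Let $H$ be the binary entropy function, and put
$$\phi(z)=H(z)+\tfrac12z(1-z).$$

**Lemma 6.2.** *Suppose that a comparator receives bits $X,Y$ with nonnegative covariance and outputs $X',Y'$. Its expected heat is at least*
$$\phi(\mathbb EX)+\phi(\mathbb EY)-\phi(\mathbb EX')-\phi(\mathbb EY').$$

*Proof.* Let $\alpha,\beta,\gamma,\zeta$ be the probabilities of the inputs $10,01,11,00$, respectively. The covariance is $\gamma\zeta-\alpha\beta\ge0$. Define
$$J(c)=\int_0^\alpha\!\!\int_0^\beta\frac{dt\,ds}{c+s+t},\qquad\eta(z)=z\ln z.$$
By Lemma 2.1, the expected heat is at least the entropy lost by the pair. This loss is $\eta(\alpha+\beta)-\eta(\alpha)-\eta(\beta)=J(0)$.

The means change from $\gamma+\alpha$ and $\gamma+\beta$ to $\gamma$ and $\gamma+\alpha+\beta$. Since $-\phi''(z)=1/z+1/(1-z)+1$, the drop in potential is
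$$\int_0^\alpha\!\!\int_0^\beta-\phi''(\gamma+s+t)\,dt\,ds=J(\gamma)+J(\zeta)+\alpha\beta.$$
Here $J(\gamma)+J(\zeta)$ is the drop in the sum of the two marginal entropies. It remains to prove
$$G:=J(0)-J(\gamma)-J(\zeta)\ge\alpha\beta.\tag{8}$$
This is trivial when $\alpha\beta=0$, so assume $\alpha\beta>0$.

First suppose that $\gamma\zeta=\alpha\beta$, so that $X$ and $Y$ are independent. Then $G$ is the mutual information of $X'$ and $Y'$, and
$$G=\eta(1-\gamma-\zeta)-\eta(1-\gamma)-\eta(1-\zeta)=\int_0^\gamma\!\!\int_0^\zeta\frac{dt\,ds}{1-s-t}\ge\gamma\zeta=\alpha\beta.$$

In general, lower $\zeta$ to $\alpha\beta/\gamma$, which can only lower $G$. The four numbers now sum to some $\lambda\le1$, and dividing them by $\lambda$ gives an independent pair. Since $G$ is homogeneous of degree one in the four numbers, $G\ge\lambda\cdot\alpha\beta/\lambda^2\ge\alpha\beta$. This proves (8). ∎

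**Theorem 6.3.** *On uniformly random inputs in $\{0,1\}^n$, every sorting network, with any valid heat functions, has entropy production at least $n/(8\ln2)-O(\sqrt n)$ bits.*

*Proof.* At all times, every wire is an increasing function of the input bits. By Harris's inequality [Har60], increasing functions of independent bits have nonnegative covariance. So Lemma 6.2 applies to every comparator. The total expected heat is therefore at least the total drop in $\sum_i\phi(z_i)$, where $z_i$ is the mean of wire $i$.

Initially this sum is $n(\ln2+1/8)$. At the end, $z_i$ is the probability that the input has more than $n-i$ ones. By Hoeffding's inequality,
$$\min(z_i,1-z_i)=O\bigl(e^{-(i-n/2)^2/n}\bigr).$$
Since $\phi(z)=O\bigl(\sqrt{\min(z,1-z)}\bigr)$, the final sum is $O(\sqrt n)$. The Landauer cost is at most $n\ln2$. Hence the entropy production is at least $n/8-O(\sqrt n)$ nats. ∎

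## 7 Conclusion

Sorting at exactly the Landauer limit requires neither quadratic size nor sequential erasure. In particular, no bound of the form "depth $d$ forces positive entropy production" can hold for compaction once $d$ exceeds a constant times $\log m+\log n\log\log n$. Zero entropy production does require $\Theta(n/\log n)$ distinct heat functions, and it requires gates more general than comparators.

Several gaps remain. We do not know whether the factor $\log\log n$ in the depth can be removed. We also do not know whether near-linear size and nearly logarithmic depth can be achieved by one circuit, or whether a slice eraser can have linear size. Our in-place circuit has quadratic size and handles only one-bit keys. It is open whether a circuit without ancillas can match Theorem 5.1 or sort longer keys with zero entropy production.

## References

[AKS83] M. Ajtai, J. Komlós, E. Szemerédi. Sorting in $c\log n$ parallel steps. *Combinatorica* 3, 1983.

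[BCH86] P. Beame, S. Cook, H. J. Hoover. Log depth circuits for division and related problems. *SIAM J. Comput.* 15, 1986.

[BE19] A. Bärtschi, S. Eidenbenz. Deterministic preparation of Dicke states. *FCT*, 2019.

[Ben73] C. H. Bennett. Logical reversibility of computation. *IBM J. Res. Dev.* 17, 1973.

[Ben89] C. H. Bennett. Time/space trade-offs for reversible computation. *SIAM J. Comput.* 18, 1989.

[CDKSW26] A. Condon, D. Doty, N. Kornerup, D. Soloveichik, D. Wolpert. The thermodynamic complexity of circuits. arXiv:2610.33193, 2026.

[Cov73] T. M. Cover. Enumerative source encoding. *IEEE Trans. Inf. Theory* 19, 1973.

[GGV03] R. Grossi, A. Gupta, J. S. Vitter. High-order entropy-compressed text indexes. *SODA*, 2003.

[Har60] T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* 56, 1960.

[HKP84] H. J. Hoover, M. Klawe, N. Pippenger. Bounding fan-out in logical networks. *J. ACM* 31, 1984.

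[HZH+26] Y. Huang, W. Zi, J. He, Z. Ye, S. Zheng. Ancilla-free exact Dicke-state synthesis with optimal size and depth. arXiv:2611.27640, 2026.

[KSG+25] T. Khattar et al. Verifiable quantum advantage via optimized DQI circuits. arXiv:2510.10967, 2025.

[KY76] D. E. Knuth, A. C. Yao. The complexity of nonuniform random number generation. In *Algorithms and Complexity*, 1976.

[Lan61] R. Landauer. Irreversibility and heat generation in the computing process. *IBM J. Res. Dev.* 5, 1961.

[LS22] W.-K. Lin, E. Shi. Optimal sorting circuits for short keys. *SODA*, 2022.

[Pat08] M. Pătraşcu. Succincter. *FOCS*, 2008.

[RT90] J. H. Reif, S. R. Tate. Optimal size integer division circuits. *SIAM J. Comput.* 19, 1990.

[Rya06] B. Ryabko. Fast enumeration of combinatorial objects. arXiv:cs/0601069, 2006.

[SS71] A. Schönhage, V. Strassen. Schnelle Multiplikation großer Zahlen. *Computing* 7, 1971.

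[Tur09] S. Turgut. Relations between entropies produced in nondeterministic thermodynamic processes. *Phys. Rev. E* 79, 2009.

[WK20] D. Wolpert, A. Kolchinsky. Thermodynamics of computing with circuits. *New J. Phys.* 22, 2020.
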